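\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{{\cal M}}
\renewcommand{\arraystretch}{1.3}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large\bf Two-loop threshold corrections to the MSSM two-doublet Higgs potential with operators of dimension six and higher}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Minimal Supersymmetric Standard Model (MSSM) is matched at two loops onto the potential of the two-Higgs-doublet effective theory, for all operator dimensions at once. The result is a closed matrix formula containing all contributions of the strong coupling and of the top and bottom Yukawa couplings, for arbitrary soft masses, $CP$-violating phases and orientations of the doublets. Its expansion in operator dimension is shown to converge in an explicit domain. For degenerate squarks and arbitrary gluino and higgsino masses, symbolic expressions are derived for the two-loop corrections to all thirteen sextic couplings $\kappa_i$ at the orders $g_s^2h_U^6$, $g_s^2h_U^4h_D^2$, $h_U^8$ and $U\leftrightarrow D$, and their contribution to the Higgs mass matrices is evaluated.
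\end{abstract}

\section{Introduction}

When the superpartners are much heavier than both Higgs doublets, the MSSM reduces to a two-doublet model whose couplings are fixed at the squark mass scale $M_S$. The threshold corrections to the quartic couplings are known at one loop \cite{hh} and, for the dominant terms, at two loops \cite{lw,bs}. The first power corrections to the potential are thirteen operators of dimension six. Dubinin and Petrova \cite{dp} calculated their coefficients $\kappa_i$ at one loop for degenerate squarks, and found them important at large trilinear couplings $A_{U,D}$ and large $\mu$.

The one-loop problem is now well understood. The squark-induced self-couplings of the neutral fields, summed over all dimensions, were studied in \cite{bchn}. Kraml, Lessa, Prakash and Wilsch \cite{klpw} obtained the complete one-loop matching of the general MSSM up to dimension six, with one or with two light doublets. The closest two-loop result is due to Bagnaschi, Pardo Vega and Slavich \cite{bps}, who computed the ${\cal O}(g_s^2h_U^6)$ correction to the operator $|H|^6$ of a single doublet. The two-loop MSSM effective potential itself is known \cite{ez,martin}, but it contains logarithms of the quark masses and must be matched before it yields operator coefficients. We know of no two-loop result for the thirteen $\kappa_i$, and of no two-loop Yukawa correction to a sextic coupling in the MSSM.

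In this paper we carry out this matching. The method extends that of \cite{bgss,bps}, where the quark logarithms are cancelled for one operator at a time. Here they are removed before any expansion in the fields is made, and for a general background of two doublets. The required splitting of a vacuum integral into a hard and a soft part is a known device \cite{dt,ek}. In Section 2 the two-loop threshold potential is derived for all operator dimensions. In Section 3 it is expanded to give the $\kappa_i$ and the corrections to the mass matrices. Loop functions and traces are worked out in the Appendix.

\section{Two-loop threshold potential for operators of arbitrary dimension}

We write $U=U^{(2)}+U^{(4)}+U^{(6)}+\dots$, where $U^{(n)}$ has degree $n$ in the fields, and use the couplings of \cite{dp}. With $n_i=\Phi_i^\dagger\Phi_i$ and $\zeta=\Phi_1^\dagger\Phi_2$,
\begin{align}
U^{(6)}={}&\kappa_1n_1^3+\kappa_2n_2^3+\kappa_3n_1^2n_2+\kappa_4n_1n_2^2+\kappa_5n_1|\zeta|^2+\kappa_6n_2|\zeta|^2+\big[\kappa_7\zeta^3+\kappa_8n_1^2\zeta\nonumber\\
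&+\kappa_9n_1\zeta^2+\kappa_{10}n_2\zeta^2+\kappa_{11}\zeta|\zeta|^2+\kappa_{12}n_2^2\zeta+\kappa_{13}n_1n_2\zeta+{\rm h.c.}\big].\label{U6}
\end{align}
A bar over a number denotes complex conjugation. Let $Y_U=A_U\Phi_2-\bar\mu\Phi_1$ and $Y_D=\bar A_D\Phi_1-\mu\Phi_2$. On the third-generation squarks $\Psi=(\tilde Q,\tilde U^*,\tilde D^*)$ we define the $4\times4$ matrices $\Sigma={\rm diag}(1,1,-1,-1)$ and
\begin{equation}
F=\begin{pmatrix}0&\hat m^\dagger\\ \hat m&0\end{pmatrix},\quad
X=\begin{pmatrix}0&\hat x^\dagger\\ \hat x&0\end{pmatrix},\quad
\hat m=\begin{pmatrix}h_U\Phi_2^Ti\sigma_2\\ h_D\Phi_1^\dagger\end{pmatrix},\quad
\hat x=\begin{pmatrix}h_UY_U^Ti\sigma_2\\ h_DY_D^\dagger\end{pmatrix}.
\end{equation}
The squark mass matrix is
\begin{equation}
\cM^2=M_0^2+W,\qquad W=X+E,\qquad E=F^2+{\cal D},
\end{equation}
where $M_0^2={\rm diag}(M_{\tilde Q}^2,M_{\tilde Q}^2,M_{\tilde U}^2,M_{\tilde D}^2)$ and ${\cal D}$ contains the electroweak $D$-terms. We write $\cM^2|i\rangle=x_i|i\rangle$ and $F|a\rangle=f_a|a\rangle$. Each quark of mass $m$ gives two eigenvalues $f_a=\pm m$, and $\Sigma$ interchanges the corresponding vectors $|\pm\rangle$.

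The eight canonical real Higgs fields $\phi_l$ are taken along the eigenvectors of the Hermitian map $(\Phi_1,\Phi_2)\mapsto(-\mu\Phi_2,-\bar\mu\Phi_1)$, whose eigenvalues are $\mu_l=\pm|\mu|$. We put $F_l=\partial F/\partial\phi_l$ and $W_l=\partial W/\partial\phi_l$. The gluino mass $M_3$ is taken positive. Its phase $\varphi$ is restored by $A_{U,D}\to A_{U,D}e^{-i\varphi}$, $\mu\to\mu e^{i\varphi}$.

Two-loop coefficients depend on the scheme and on the operator basis. Our conventions and approximations are as follows.
\begin{itemize}
\item All inputs are MSSM parameters in the $\overline{\rm DR}{}'$ scheme at the matching scale $Q$. The effective theory is renormalized in $\overline{\rm MS}$. Masses under logarithms are in units of $Q$.
\item The Higgs fields are those of the MSSM and are not redefined. The quark fields are redefined so that, for constant $\Phi_i$, their bilinear terms are a canonical kinetic term and a $\Phi$-dependent mass matrix.
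\item In the two-loop terms without $g_s$ we set $g_1=g_2=0$ and neglect the Higgs mass parameters against $M_S^2$. The terms with $g_s^2$ need neither approximation. Yukawa couplings other than $h_{U,D}$ are neglected.
\end{itemize}

Let $J(x)=x(\ln x-1)$, let $I(x,y,z)$ be the renormalized sunset integral of \cite{martin}, and define
\begin{align}
B(z;x,y)&=-\int_0^1dt\,\ln[tx+(1-t)y-t(1-t)z],\\
H(x,y,z)&=I(x,y,z)-J(z)B(z;x,y),\label{H}\\
G(x,M,f)&=[(M+f)^2-x]\,H(x,M^2,f^2)-J(x)J(M^2),\label{G}\\
R(x)&=xI(x,x,0)+\tfrac14J(x)^2=\tfrac14x^2(-3\ln^2x+14\ln x-19).
\end{align}
Unlike $I$, the function $H$ is analytic at $z=0$. Its Taylor coefficients are given in Eqs.~(\ref{H0})--(\ref{Hk}). With ${\cal J}=J(\cM^2)$, our main result is the threshold potential
\begin{equation}
\Delta U=\frac{3}{32\pi^2}\tr\cM^4\Big(\ln\cM^2-\frac32\Big)+\frac{8g_s^2\,{\cal S}+3\,{\cal Y}}{(16\pi^2)^2},\label{main}
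\end{equation}
where the first term is the usual squark loop and
\begin{align}
{\cal S}={}&\tr R(\cM^2)+\frac14\tr(\Sigma{\cal J}\Sigma{\cal J})+\sum_{i,a}|\langle i|a\rangle|^2\,G(x_i,-M_3,f_a),\label{S}\\
{\cal Y}={}&\sum_l\Big\{\frac32(\tr F_l{\cal J})^2+\frac12\tr(F_l{\cal J}F_l{\cal J})-\frac12\sum_{i,j}|\langle i|W_l|j\rangle|^2\,I(x_i,x_j,0)\nonumber\\
&\qquad+\sum_{i,a}|\langle i|F_l|a\rangle|^2\,G(x_i,\mu_l,f_a)\Big\}.\label{Y}
\end{align}
To derive it we list the MSSM diagrams, subtract those of the effective theory, and show that the difference is local.

\paragraph{MSSM diagrams.}
We use the general two-loop potential of \cite{martin}, omitting the factor $(16\pi^2)^{-2}$. Real scalars with cubic and quartic couplings $\lambda_{ijk}$, $\lambda_{ijkl}$ give
\[
-\tfrac1{12}\lambda_{ijk}^2I(x_i,x_j,x_k)+\tfrac18\lambda_{iijj}J(x_i)J(x_j).
\]
Gluon exchange gives $8g_s^2R(x)$ for each colour-triplet scalar. Finally, let a complex scalar $S$ of squared mass $x$ couple to a Majorana fermion $\lambda$ of mass $M$ and a quark $(q,q^c)$ of mass $m$ through $-\lambda(c_LS^*q+\bar c_RSq^c)+{\rm h.c.}$ The two fermionic sunsets give
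\[
(|c_L|^2+|c_R|^2)\big[J(M^2)J(m^2)-J(x)J(M^2)-J(x)J(m^2)+(M^2+m^2-x)I\big]+4\re(c_L\bar c_R)MmI,
\]
with $I=I(x,M^2,m^2)$. In terms of $c_\pm=(c_L\pm c_R)/\sqrt2$ and Eq.~(\ref{H}), this is exactly
\begin{gather}
\sum_\pm|c_\pm|^2\big[G(x,M,\pm m)+J(m^2)\,\Pi(x,M,\pm m)\big],\label{split}\\
\Pi(x,M,f)=J(M^2)-J(x)+[(M+f)^2-x]\,B(f^2;x,M^2).
\end{gather}

For the gluino, $c_\pm=\sqrt2g_sT^A\langle i|\Sigma|\pm\rangle$. Since $\Sigma$ reverses the sign of $f_a$, the $G$ part of (\ref{split}) is the last term of (\ref{S}). The strong $D$-term $\frac12g_s^2(\Psi^\dagger\Sigma T^A\Psi)^2$ gives the second term.

For the higgsinos, choose the four Higgs superfields so that their mass matrix is $|\mu|$ times the unit matrix. The real and imaginary parts of each scalar component are then two of the fields $\phi_l$, $\phi_{l'}$, with $\mu_l=-\mu_{l'}=|\mu|$ and $F_{l'}=iF_l\Sigma$. The corresponding higgsino has $c_\pm=\sqrt2\langle i|F_l|\pm\rangle$, so that
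\[
|c_\pm|^2=|\langle i|F_l|\pm\rangle|^2+|\langle i|F_{l'}|\mp\rangle|^2 .
\]
This gives the last term of (\ref{Y}). The Higgs $F$-terms contain $\frac12\sum_l(\Psi^\dagger F_l\Psi)^2$, whose two colour contractions are the first two terms. The vertex $\phi_l\Psi^\dagger W_l\Psi$ gives the third. The Higgs--squark figure-eight diagram vanishes because $J(0)=0$.

Thus the two-loop MSSM potential consists of the two-loop part of (\ref{main}), the terms $J(m^2)\Pi$ of (\ref{split}), and the quark--gluon and quark--Higgs diagrams.

\paragraph{Subtraction of the effective theory.}
By $R$-parity no higher operator arises at tree level. The two-loop potential of the effective theory therefore consists of the threshold term, the quark--gluon and quark--Higgs diagrams, and one-loop diagrams with one insertion of a one-loop operator. Insertions in Higgs or gluon loops are scaleless and vanish. In our basis, insertions in a quark loop only shift $m^2$ in
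\begin{equation}
U_q=-\frac{3}{16\pi^2}m^4\Big(\ln m^2-\frac32\Big),\qquad \frac{\partial U_q}{\partial m^2}=-\frac{6}{16\pi^2}J(m^2).\label{Uq}
\end{equation}
A redefinition of the quark fields does not move the poles of their propagator. The shift is therefore the heavy-particle self-energy at $p^2=m^2$, to all orders in $\Phi_i$. The standard one-loop expression (see e.g.\ \cite{bmpz}) is
\[
\delta m=-\frac1{32\pi^2}\sum|c_\pm|^2(mB_1\pm MB),\qquad 2m^2B_1=J(M^2)-J(x)+(m^2+M^2-x)B,
\]
where $B=B(m^2;x,M^2)$ and the sum runs over both signs and all heavy states. Hence
\begin{equation}
\delta m^2=-\frac1{32\pi^2}\sum|c_\pm|^2\,\Pi(x,M,\pm m).
\end{equation}
Inserted in (\ref{Uq}), this reproduces the terms $J(m^2)\Pi$, including the colour factor 3, with no finite remainder.

The quark--Higgs diagram is the same in both theories. With $L=\ln m^2$, the quark--gluon diagram is $8g_s^2m^4(3L^2-10L+11)$ in $\overline{\rm DR}{}'$ and $8g_s^2m^4(3L^2-8L+9)$ in $\overline{\rm MS}$ \cite{ez,martin}. The difference $16g_s^2m^2J(m^2)$ is accounted for by the conversion $m^2_{\overline{\rm DR}}=m^2_{\overline{\rm MS}}\,[1-g_s^2/(6\pi^2)]$ in (\ref{Uq}). What remains is Eq.~(\ref{main}).

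\paragraph{Locality and convergence.}
Each double sum in (\ref{S}) and (\ref{Y}) can be written as
\begin{equation}
\oint\frac{dx}{2\pi i}\oint\frac{dx'}{2\pi i}\,K(x,x')\,\tr\big[(x-\cM^2)^{-1}C\,(x'-Z)^{-1}C\big],\label{cauchy}
\end{equation}
where $C$ is $1$, $F_l$ or $W_l$. Either $Z=F$ and $K=G(x,M,x')$, or $Z=\cM^2$ and $K=I(x,x',0)$. As shown in the Appendix, the first kernel is analytic for $|x'|^2<\re x$, and the second for $\re x,\re x'>0$. Suppose that, in the operator norm,
\begin{equation}
\|X\|+\|E\|+\|F\|^2<M_{\min}^2=\min(M_{\tilde Q}^2,M_{\tilde U}^2,M_{\tilde D}^2).\label{conv}
\end{equation}
Choose $\rho>\|X\|+\|E\|$ and $\rho'>\|F\|$ with $\rho+\rho'^2<M_{\min}^2$. Take the contour for $\cM^2$ at distance $\rho$ from the interval spanned by the squared soft masses, and the circle of radius $\rho'$ for $F$.

Now scale $\phi_l\to\tau\phi_l$ with complex $\tau$. The Neumann series of the resolvents converge uniformly on the contours for $|\tau|$ up to a number larger than one. So (\ref{cauchy}) is analytic in that disc, and its Taylor coefficients are homogeneous polynomials in the fields. The same holds for ${\cal J}$, $R(\cM^2)$ and the one-loop term. Therefore $\Delta U$ is a series of gauge-invariant local operators, and this series converges geometrically in the domain (\ref{conv}). For neutral fields with $h_D=0$ and ${\cal D}=0$ the condition reads $m_t|X_t|+2m_t^2<M_{\min}^2$, where $X_t$ is the stop mixing parameter.

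The Neumann series also gives the coefficients. Write $G=\sum_kG_k(x)f^k$, and let ${\cal P}_q$ project on $q=\tilde Q,\tilde U,\tilde D$. Then
\begin{equation}
\sum_{i,a}|\langle i|C|a\rangle|^2G=\sum_{n,k\ge0}\ \sum_{q_0,\dots,q_n}G_k[M^2_{q_0},\dots,M^2_{q_n}]\,\tr\big({\cal P}_{q_0}W{\cal P}_{q_1}\cdots W{\cal P}_{q_n}CF^kC\big),\label{dd}
\end{equation}
where the square brackets denote divided differences. The other terms expand in the same way. Only $n+k\le d$ contributes at dimension $d$, so every coefficient is a finite sum.

\section{Symbolic expressions for $\kappa_i$ and corrections to Higgs masses}

We now take $M_{\tilde Q}=M_{\tilde U}=M_{\tilde D}=Q=M_S$ and ${\cal D}=0$. The parameters $A_{U,D}$, $\mu$ and $M_3$ are measured in units of $M_S$. Define
\begin{equation}
\epsilon_s=\frac{g_s^2}{6\pi^2},\qquad \epsilon_U=\frac{h_U^2}{16\pi^2},\qquad G(1+u,M,f)=\sum_{n,k}g_{nk}(M)\,u^nf^k .
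\end{equation}

\paragraph{Strong corrections.}
Write $J(1+u)=-1+j(u)$, where $j(u)=\sum_{n\ge2}(-u)^n/[n(n-1)]$. Since $\Sigma W\Sigma=E-X$, Eq.~(\ref{S}) becomes, up to terms of dimension at most two,
\begin{align}
{\cal S}={}&\tr\big(-\tfrac12W^2+\tfrac12W^3-\tfrac{13}{48}W^4+\tfrac{17}{120}W^5-\tfrac1{12}W^6+\dots\big)\nonumber\\
&+\tfrac14\tr\, j(E+X)\,j(E-X)+\sum_{n,k}g_{nk}(-M_3)\tr W^nF^k .\label{Sexp}
\end{align}
Through dimension six the middle term is
\[
\tr\big(\tfrac1{16}X^4-\tfrac18XEXE-\tfrac1{24}X^4E+\tfrac1{72}X^6\big).
\]
Substituting $W=X+F^2$ and adding the one-loop term, we obtain
\begin{equation}
U^{(6)}\supset\frac{3}{16\pi^2M_S^2}\sum_{j=1}^9t_j\tr O_j,\qquad t_j=t_j^{(1)}+\epsilon_st_j^{(2)},\label{tO}
\end{equation}
with the coefficients of Table~\ref{t1}.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|l|c}
$j$&$O_j$&$t_j^{(1)}$&$t_j^{(2)}$&$t_j^{(2)}$ at $M_3=1$\\\hline
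1&$F^6$&$\frac16$&$\frac12+g_{30}+g_{22}+g_{14}+g_{06}$&$\frac13$\\
2&$XF^5$&0&$3g_{31}+2g_{23}+g_{15}$&$\frac12$\\
3&$X^2F^4$&$-\frac16$&$-\frac{13}{12}+4g_{40}+2g_{32}+g_{24}$&$-\frac{11}{18}$\\
4&$XF^2XF^2$&$-\frac1{12}$&$-\frac23+2g_{40}+g_{32}$&$-\frac7{18}$\\
5&$X^3F^3$&0&$2g_{41}+g_{33}$&$-\frac7{36}$\\
6&$X^2F^2XF+X^2FXF^2$&0&$g_{41}$&$-\frac19$\\
7&$X^4F^2$&$\frac1{12}$&$\frac23+5g_{50}+g_{42}$&$\frac5{24}$\\
8&$X^5F$&0&$g_{51}$&$\frac3{40}$\\
9&$X^6$&$-\frac1{120}$&$-\frac5{72}+g_{60}$&$\frac1{720}$
\end{tabular}
\caption{One-loop and two-loop strong coefficients. Here $g_{nk}=g_{nk}(-M_3)$.}\label{t1}
\end{table}

The terms containing only $h_U$ depend on the invariants
\[
p=n_2,\qquad s=\Phi_2^\dagger Y_U,\qquad r=Y_U^\dagger Y_U,\qquad \sigma=|s|^2 .
\]
In units of $h_U^6$ the nine traces are, in order,
\begin{gather*}
2p^3,\quad p^2(s+\bar s),\quad p^2r+p\sigma,\quad 2p\sigma,\quad pr(s+\bar s),\\
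(pr+\sigma)(s+\bar s),\quad pr^2+r\sigma,\quad r^2(s+\bar s),\quad 2r^3 .
\end{gather*}
This part of $U^{(6)}$ is therefore $3h_U^6{\cal T}/(16\pi^2M_S^2)$, where
\begin{align}
{\cal T}={}&a_1p^3+a_2p^2r+a_3p\sigma+a_4pr^2+a_5r\sigma+a_6r^3\nonumber\\
&+2\re\big[\bar s\,(b_1p^2+b_2pr+b_3\sigma+b_4r^2)\big],\label{T}
\end{align}
and the coefficients are given in the second column of Table~\ref{t2}.

\paragraph{Yukawa corrections.}
The ${\cal O}(h_U^8)$ part of (\ref{Y}) is evaluated in the Appendix, Eqs.~(\ref{y1})--(\ref{y4}). It also has the form (\ref{T}), and gives the third column of Table~\ref{t2}. From here on $A=A_U$, $\xi=|A|^2$ and $\omega=|A|^2+|\mu|^2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l}
&from Eq.~(\ref{tO})&coefficient of $\epsilon_U$&the same at $|\mu|=1$\\\hline
$a_1$&$2t_1$&$-\frac32+\frac34\omega+3g_{30}+2g_{22}+2g_{14}+3g_{06}$&$-\frac{41}{18}+\frac34\omega$\\
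$a_2$&$t_3$&$\frac{11}6-\frac89\omega+7g_{40}+3g_{32}+2g_{24}$&$\frac83-\frac89\omega$\\
$a_3$&$t_3+2t_4$&$\frac{53}{12}-\frac{17}{18}\omega+11g_{40}+3g_{32}$&$\frac{73}{12}-\frac{17}{18}\omega$\\
$a_4$&$t_7$&$-\frac35+\frac{11}{20}\omega+8g_{50}+2g_{42}$&$-\frac{47}{36}+\frac{11}{20}\omega$\\
$a_5$&$t_7$&$-\frac{187}{180}+\frac{31}{80}\omega+7g_{50}$&$-\frac{16}9+\frac{31}{80}\omega$\\
$a_6$&$2t_9$&$\frac1{15}-\frac{13}{100}\omega+3g_{60}$&$\frac{67}{240}-\frac{13}{100}\omega$\\
$b_1$&$t_2$&$\frac94A$&$\frac94A$\\
$b_2$&$t_5+t_6$&$-\frac{25}{18}A$&$-\frac{25}{18}A$\\
$b_3$&$t_6$&$-\frac12A$&$-\frac12A$\\
$b_4$&$t_8$&$\frac{77}{240}A$&$\frac{77}{240}A$
\end{tabular}
\caption{Each coefficient of Eq.~(\ref{T}) is the second column plus $\epsilon_U$ times the third. In the third column $g_{nk}=g_{nk}(|\mu|)$.}\label{t2}
\end{table}

\paragraph{The thirteen couplings.}
Insert $\bar s=\bar An_2-\mu\zeta$ and $r=\xi n_2+|\mu|^2n_1-2\re(A\mu\zeta)$ in (\ref{T}), and compare with (\ref{U6}). Put $\theta_j=2\re(\bar Ab_j)$ and $a_j'=a_j+\theta_j$ for $j\le4$. In units of $3h_U^6/(16\pi^2M_S^2)$,
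\begin{align}
\kappa_1&=|\mu|^6a_6,\nonumber\\
\kappa_2&=a_1'+\xi(a_2'+a_3')+\xi^2(a_4'+a_5)+\xi^3a_6,\nonumber\\
\kappa_3&=|\mu|^4(a_4'+3\xi a_6),\nonumber\\
\kappa_4&=|\mu|^2\big[a_2'+\xi(2a_4'+a_5)+3\xi^2a_6\big],\nonumber\\
\kappa_5&=|\mu|^4(a_5+6\xi a_6+2\theta_4),\nonumber\\
\kappa_6&=|\mu|^2\big[a_3'+\xi(2a_4'+3a_5)+6\xi^2a_6+\theta_2+\theta_3+2\xi\theta_4\big],\nonumber\\
\kappa_7&=-\mu^3A^2(Aa_6+b_4),\label{kap}\\
\kappa_8&=-\mu|\mu|^4(3Aa_6+b_4),\nonumber\\
\kappa_9&=\mu^2|\mu|^2A\,(3Aa_6+2b_4),\nonumber\\
\kappa_{10}&=\mu^2A\big[A(a_4'+a_5+3\xi a_6)+b_2+b_3+2\xi b_4\big],\nonumber\\
\kappa_{11}&=-\mu|\mu|^2\big[A(a_5+3\xi a_6+\theta_4)+b_3+\xi b_4\big],\nonumber\\
\kappa_{12}&=-\mu\big[A\big(a_2'+a_3'+2\xi(a_4'+a_5)+3\xi^2a_6\big)+b_1+\xi(b_2+b_3)+\xi^2b_4\big],\nonumber\\
\kappa_{13}&=-\mu|\mu|^2\big[A(2a_4'+a_5+6\xi a_6)+b_2+2\xi b_4\big].\nonumber
\end{align}

The terms of (\ref{tO}) proportional to $h_U^4h_D^2$ arise when exactly one of the three singlet indices in a trace is $\tilde D$. They contain the factor $|\Phi_2^Ti\sigma_2\Phi_1|^2=n_1n_2-|\zeta|^2$. For $Z_k\in\{F,X\}$,
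\begin{equation}
\tr Z_1\cdots Z_6\supset h_U^4h_D^2\,(n_1n_2-|\zeta|^2)\sum_{\rm cyclic}\gamma_{Z_1Z_2}\,\bar\gamma_{Z_4Z_3}\,u_{Z_5Z_6},
\end{equation}
where the sum runs over the six cyclic shifts. For the index pairs $(FF,XF,FX,XX)$ the overlaps are $\gamma=(1,A,\bar A_D,c)$ and $u=(p,s,\bar s,r)$, with $c=A\bar A_D-|\mu|^2$. Summed with the weights $t_j$, the cyclic sums give $d_pp+d_rr+2\re(d_s\bar s)$, where
\begin{align}
d_p={}&6t_1+2t_2\re(A+A_D)+t_3(2\re c+|A_D|^2)+2t_4\xi+2\re[\bar c\,(t_5\bar A_D+t_6A)]+t_7|c|^2,\nonumber\\
d_r={}&t_3+2\re(t_5A+t_6A_D)+t_7(2\re c+\xi)+2t_8\re[\bar c\,(A+\bar A_D)]+6t_9|c|^2,\\
d_s={}&t_2+t_3A+2t_4A_D+t_5c+t_6(\bar c+AA_D+\xi+|A_D|^2)+t_7A_Dc+t_8|c|^2 .\nonumber
\end{align}
In units of $3h_U^4h_D^2/(16\pi^2M_S^2)$ the additional contributions are thus
\begin{gather}
\delta\kappa_3=-\delta\kappa_5=|\mu|^2d_r,\qquad \delta\kappa_{13}=-\delta\kappa_{11}=-\mu(Ad_r+d_s),\nonumber\\
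\delta\kappa_4=-\delta\kappa_6=d_p+\xi d_r+2\re(\bar Ad_s).\label{mix}
\end{gather}
To (\ref{kap}) and (\ref{mix}) one adds their images under $h_U\leftrightarrow h_D$, $A_U\leftrightarrow A_D$, with the labels of the $\kappa_i$ exchanged as $1\leftrightarrow2$, $3\leftrightarrow4$, $5\leftrightarrow6$, $8\leftrightarrow12$, $9\leftrightarrow10$. The remaining two-loop terms, of orders $h_U^6h_D^2$, $h_U^4h_D^4$ and $h_U^2h_D^6$, are contained in (\ref{Y}) but are not expanded here.

\paragraph{Comparison with known limits.}
At one loop, the $h_U^6$ terms of $\kappa_{1,2,7,8,9,10,12}$ agree with \cite{dp}. For $\kappa_3$ and $\kappa_5$ we find $5-3\xi$ and $5-6\xi$, in units of $h_U^6|\mu|^4/(320\pi^2M_S^2)$. The December 2016 version of \cite{dp} assigns the sum $10-9\xi$ to each of them. The same doubling occurs there for the pairs $(\kappa_4,\kappa_6)$ and $(\kappa_{11},\kappa_{13})$, and the mixed terms (\ref{mix}) are absent.

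At two loops, the quartic terms of (\ref{main}) test the finite parts of the subtraction. Take $\Phi_1=0$, $h_D=0$, real $A=x$ and $M_3=|\mu|=1$. Omit the exchange of $\Phi_1$, which amounts to setting $\omega=x^2$. Then Eqs.~(\ref{Sexp}) and (\ref{y1})--(\ref{y4}) give
\begin{equation}
{\cal S}^{(4)}=h_U^4n_2^2\big(-2x+x^2+\tfrac13x^3-\tfrac1{12}x^4\big),\quad
{\cal Y}^{(4)}=h_U^6n_2^2\big(\tfrac92-8x^2+\tfrac{13}4x^4-\tfrac14x^6\big).
\end{equation}
The Yukawa coupling $y_t$ and the canonical doublet $\Phi$ of the low-energy theory satisfy $h_U\Phi_2=y_t\Phi\,[1-\frac12\epsilon_s(1-x)]$ at this point. Using this in the one-loop term, the two-loop correction to $\frac12\lambda|\Phi|^4$ becomes
\[
\Delta\lambda=\frac{g_s^2y_t^4}{96\pi^4}\Big(-12x-6x^2+14x^3+\frac{x^4}2-x^5\Big)+\frac{3y_t^6}{(16\pi^2)^2}\Big(9-16x^2+\frac{13}2x^4-\frac{x^6}2\Big).
\]
These are the known strong correction \cite{bgss} and the known Yukawa correction without the heavy-doublet terms \cite{susyhd}.

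The sign of $\mu_l$ in (\ref{Y}) can be tested with supersymmetry. Switch off the soft terms, and add to the superpotential a linear term which makes the background supersymmetric. Then $\cM^2=F^2$, the Higgs bosons have mass $|\mu|$, and $W_l=\mu_lF_l+\{F,F_l\}$. The squark--Higgs, higgsino and quark--Higgs sunsets multiply $|\langle a|F_l|b\rangle|^2I(f_a^2,f_b^2,|\mu|^2)$ by
\[
-\tfrac12(\mu_l+f_a+f_b)^2+\big[\mu_l^2+\mu_l(f_a+f_b)\big]+\tfrac12\big[(f_a+f_b)^2-\mu_l^2\big]=0,
\]
as required.

\paragraph{Higgs masses.}
The $\kappa_i$ can be inserted in the general mass matrices of \cite{dp}. Two combinations are especially simple for real parameters and $h_D=0$. Let $x=A-\mu\cot\beta$ and $m_t=h_Uv\sin\beta/\sqrt2$, with $v\simeq246$ GeV, so that $s=xp$ and $r=x^2p$ in the vacuum. After the minimum conditions are imposed, the $CP$-even mass matrix element along the vacuum direction is shifted by
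\begin{equation}
\Delta\cM^2_{hh}=\Big(\partial_v^2-\frac1v\partial_v\Big)U^{(6)}=\frac{9m_t^6}{2\pi^2v^2M_S^2}\,\frac{\cal T}{p^3}.
\end{equation}
For $M_3=|\mu|=1$,
\begin{align}
\frac{\cal T}{p^3}={}&\frac13-\frac{x^2}2+\frac{x^4}6-\frac{x^6}{60}
+\epsilon_s\Big(\frac23+x-2x^2-\frac{5x^3}6+\frac{5x^4}{12}+\frac{3x^5}{20}+\frac{x^6}{360}\Big)\nonumber\\
&+\epsilon_U\Big[-\frac{41}{18}+\frac{35x^2}4-\frac{37x^4}{12}+\frac{67x^6}{240}+Ax\Big(\frac92-\frac{34x^2}9+\frac{77x^4}{120}\Big)\nonumber\\
&\qquad\quad+\omega\Big(\frac34-\frac{11x^2}6+\frac{15x^4}{16}-\frac{13x^6}{100}\Big)\Big].\label{hh}
\end{align}
The first line corresponds to the single-doublet coefficient studied in \cite{bps} and is not claimed as new. This direction in field space determines only the sums $a_2+a_3$, $a_4+a_5$ and $b_2+b_3$, whereas the $\kappa_i$ require the individual terms. So does the splitting $m_{H^\pm}^2-m_A^2=-\frac14v^2\,\partial^2U/\partial({\rm Im}\,\zeta)^2$. Since ${\rm Im}\,\zeta$ enters (\ref{T}) only through $\sigma$,
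\begin{equation}
\Delta(m_{H^\pm}^2-m_A^2)=-\frac{3h_U^4v^2m_t^2\mu^2}{32\pi^2M_S^2}\,\big(a_3+2b_3x+a_5x^2\big).
\end{equation}
These are contributions of the threshold potential. Pole masses also require the loops of light particles and the derivative operators, taken in the same basis.

The two-loop terms can be a large fraction of the one-loop ones. At $x=\sqrt6$ the one-loop part of (\ref{hh}) is $-4/15$ and the strong part is $(64/15+7\sqrt6/5)\epsilon_s$, which cancels about half of it for $g_s=1$. The absolute effect at this point is small, about $0.04$ GeV in $m_h$ for $m_t=150$ GeV and $M_S=1$ TeV. At large $A$ and $\mu$, where the sextic operators matter most, the Yukawa terms grow. The term proportional to $\omega$ alone changes $\kappa_1$ by the relative amount $\frac{39}5\epsilon_U\omega$. For the values $A_t=10$ TeV and $\mu=8$ TeV used in \cite{dp}, with $M_S=3$ TeV, this is $0.9\,h_U^2$. The one-loop $\overline{\rm DR}$ coefficients are therefore not a reliable approximation in that region.

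\section*{Summary}

Equations (\ref{main})--(\ref{Y}) give the two-loop threshold correction to the two-doublet potential of the MSSM from the strong and the top and bottom Yukawa interactions. They hold for all operator dimensions, soft masses and phases, and their operator expansion converges under the condition (\ref{conv}). Equations (\ref{kap}) and (\ref{mix}), with Tables~\ref{t1} and~\ref{t2}, give the resulting thirteen sextic couplings for degenerate squarks. For the potential, this takes the two-doublet matching of \cite{dp,klpw} from one loop to two. It also extends the two-loop result of \cite{bps} to two doublets, to the Yukawa corrections and to higher dimensions. Purely electroweak two-loop terms, two-loop derivative operators and a numerical study of the pole masses are not included.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

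\paragraph{Loop functions.}
We use two standard properties of the sunset integral \cite{martin,mr}. The first is its value at $z=0$,
\begin{equation}
H_0\equiv I(x,y,0)=(y-x)\Big[{\rm Li}_2\Big(1-\frac yx\Big)+\frac{\ln^2x}2\Big]-y\ln x\ln y+2x\ln x+2y\ln y-\frac52(x+y),\label{H0}
\end{equation}
which is analytic for $\re x,\re y>0$. The second is the differential equation
\begin{align*}
\big[(z-x-y)^2-4xy\big]\,\partial_zI={}&(z-x-y)\big[I-J(x)-J(y)-J(z)+x+y+z\big]-2J(x)J(y)\\
&+\big[(z-x+y)J(x)+(z+x-y)J(y)\big]J(z)/z .
\end{align*}

The bubble $B$ has the spectral density $\varrho(w)=\int_0^1dt\,\theta(w-w_t)$, where $w_t=x/t+y/(1-t)$. Insert its once-subtracted dispersion relation in $\partial_z^2I$, which has no overall divergence. This gives
\[
\partial_z^2I=J''(z)B(0;x,y)+\int dw\,\varrho(w)\,\partial_z^2\Big[\frac{J(z)-J(w)}{w-z}-\frac{J(z)}w\Big].
\]
The terms containing $J(z)$ add up to $\partial_z^2[J(z)B(z;x,y)]$. Hence $H=\sum_kH_kz^k$ near $z=0$, with $H_k=-\int dw\,\varrho(w)J(w)/w^{k+1}$ for $k\ge2$. The coefficient $H_1$ follows from the terms without $J(z)$ in the differential equation at $z=0$. Explicitly,
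\begin{align}
H_1&=-\frac{(x+y)\big[H_0-J(x)-J(y)+x+y\big]+2J(x)J(y)}{(x-y)^2}+\frac{J(x)-J(y)}{x-y},\label{H1}\\
H_k&=-\int_0^1\frac{dt}{w_t^{\,k-1}}\Big[\frac{\ln w_t-1}{k-1}+\frac1{(k-1)^2}\Big],\qquad k\ge2 .\label{Hk}
\end{align}
The square bracket in (\ref{H1}) is symmetric in $x,y$ and equals $-J(y)^2/y$ at $x=y$. It follows that the first numerator has a double zero there, so $H_1$ is regular. For $y\ge0$ and $\re x>0$ we have $\re w_t\ge\re x$. The series for $H$ therefore converges locally uniformly for $|z|<\re x$, which is the analyticity used in Section 2.

Equations (\ref{G}) and (\ref{H0})--(\ref{Hk}) give $g_{nk}(M)$ for any $M$ by differentiation. At $y=1$, $x=1+u$,
\begin{align*}
H_0&=-5-\tfrac12u-\tfrac1{12}u^3+\tfrac1{18}u^4-\tfrac3{80}u^5+\tfrac2{75}u^6+\dots,\\
H_1&=\tfrac32+\tfrac12u-\tfrac1{36}u^2-\tfrac1{72}u^3+\dots,\qquad H_2=-\tfrac5{18}+\tfrac1{18}u+\dots
\end{align*}
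With $G(1+u,-1,f)=J(1+u)+(f^2-2f-u)H$, the required values of $g_{nk}(-1)=(-1)^kg_{nk}(1)$ are
\begin{align*}
(g_{20},\dots,g_{60})&=\big(1,-\tfrac16,\tfrac16,-\tfrac{19}{180},\tfrac{17}{240}\big),&
(g_{21},\dots,g_{51})&=\big(0,\tfrac16,-\tfrac19,\tfrac3{40}\big),\\
(g_{12},\dots,g_{42})&=\big(-2,-\tfrac12,-\tfrac1{18},\tfrac5{72}\big),&
(g_{13},g_{23},g_{33})&=\big(-1,\tfrac1{18},\tfrac1{36}\big),\\
(g_{04},g_{14},g_{24})&=\big(\tfrac32,\tfrac79,-\tfrac1{12}\big),&
(g_{15},g_{06})&=\big(-\tfrac19,-\tfrac5{18}\big).
\end{align*}
We also need $I(1+u,1+u',0)=\sum\iota_{nm}u^nu'^m$. The coefficients $\iota_{n0}=\iota_{0n}$ are those of $H_0$ above. From $\partial_x\partial_yI(x,y,0)=\ln(x/y)/(x-y)$,
\begin{equation}
\iota_{nm}=\frac{(-1)^{n+m}}{nm(n+m-1)},\qquad n,m\ge1 .
\end{equation}

\paragraph{Yukawa traces.}
Set $h_D=0$ and $h_U=1$, so that the matrices are $3\times3$. Let $e$ be the unit vector in the singlet direction and $e_k$ ($k=1,2$) those in the doublet directions. After a complex conjugation and an $SU(2)$ rotation, which leave ${\cal Y}$ unchanged,
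\[
F=\Phi_2e^\dagger+e\Phi_2^\dagger,\qquad W=Y_Ue^\dagger+eY_U^\dagger+\Phi_2\Phi_2^\dagger+p\,ee^\dagger .
\]
Thus $We=Y_U+pe$, $WY_U=re+s\Phi_2$ and $W\Phi_2=\bar se+p\Phi_2$. Define
\[
N_n=e^\dagger W^ne,\qquad T_n=\tr W^n-N_n,\qquad sV_n=\Phi_2^\dagger W^ne,\qquad P_n=\Phi_2^\dagger W^n\Phi_2 .
\]
Iterating the three relations gives, through dimension six (four for $V_n$),
\[
\begin{array}{c|c|c|c|c}
n&N_n&T_n&V_n&P_n\\\hline
0&1&2&0&p\\
1&p&p&1&p^2\\
2&r+p^2&r+p^2&2p&\sigma+p^3\\
3&2pr+\sigma+p^3&pr+2\sigma+p^3&r+3p^2&3p\sigma\\
4&r^2+3p^2r+3p\sigma&r^2+p^2r+5p\sigma&3pr+\sigma&r\sigma\\
5&3pr^2+2r\sigma&2pr^2+3r\sigma&r^2&0\\
6&r^3&r^3&0&0
\end{array}
\]
The sum over $l$ is done with the complex derivatives
\[
\frac{\partial F}{\partial\Phi_{2k}}=e_ke^\dagger,\qquad
\frac{\partial W}{\partial\Phi_{2k}}=e_k(\Phi_2^\dagger+Ae^\dagger)+\bar\Phi_{2k}\,ee^\dagger,\qquad
\frac{\partial W}{\partial\Phi_{1k}}=-\bar\mu\,e_ke^\dagger .
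\]
Let $\chi=2\re(A\bar s)$, and let $J_n$ be the Taylor coefficients of $J(1+u)$. The four terms of (\ref{Y}) become
\begin{align*}
{\cal Y}_1&=3\sum_k|e_k^\dagger{\cal J}e|^2,\qquad\qquad {\cal Y}_2=\sum_{n,m}J_nJ_mT_nN_m,\\
{\cal Y}_3&=-\sum_{n,m}\iota_{nm}\big[T_nP_m+2\sigma V_nV_m+pN_nN_m+\chi(T_n+N_n)V_m+\omega T_nN_m\big],\\
{\cal Y}_4&=\sum_n\Big[g_{n0}(T_n+2N_n)+\sum_{k\ge1}g_{n,2k}\,p^k(T_n+N_n)\Big].
\end{align*}
The part of $G$ odd in $\mu_l$ drops out, because $\sum_l\mu_lF_l\otimes F_l$ is proportional to $h_Uh_D$. The doublet part of ${\cal J}e$ starts with $(\frac p2-\frac r6)Y_U+\frac s2\Phi_2$. Keeping dimensions four and six, we find
\begin{align}
{\cal Y}_1={}&\tfrac34p^2r+\tfrac94p\sigma-\tfrac12pr^2-\tfrac12r\sigma+\tfrac1{12}r^3,\label{y1}\\
{\cal Y}_2={}&-\tfrac32p^2+\tfrac56pr+\tfrac23\sigma+\tfrac12p^3-\tfrac1{12}p^2r-\tfrac{11}{12}p\sigma+\tfrac3{20}pr^2+\tfrac1{10}r\sigma-\tfrac1{60}r^3,\\
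{\cal Y}_3={}&\tfrac52p^2-2\sigma-\chi\big(2p-\tfrac34r\big)-\omega\big(p^2-\tfrac{11}{12}pr-\tfrac13\sigma+\tfrac14r^2\big)\nonumber\\
&-2p^3+\tfrac76p^2r+\tfrac{37}{12}p\sigma-\tfrac14pr^2-\tfrac{23}{36}r\sigma+\chi\big(\tfrac94p^2-\tfrac{25}{18}pr-\tfrac12\sigma+\tfrac{77}{240}r^2\big)\nonumber\\
&+\omega\big(\tfrac34p^3-\tfrac89p^2r-\tfrac{17}{18}p\sigma+\tfrac{11}{20}pr^2+\tfrac{31}{80}r\sigma-\tfrac{13}{100}r^3\big),\\
{\cal Y}_4={}&(3g_{20}+2g_{12}+3g_{04})p^2+(5g_{30}+2g_{22})pr+4g_{30}\sigma+3g_{40}r^2\nonumber\\
&+(3g_{30}+2g_{22}+2g_{14}+3g_{06})p^3+(7g_{40}+3g_{32}+2g_{24})p^2r\nonumber\\
&+(11g_{40}+3g_{32})p\sigma+(8g_{50}+2g_{42})pr^2+7g_{50}r\sigma+3g_{60}r^3 .\label{y4}
\end{align}
The sum of the dimension-six terms is the third column of Table~\ref{t2}.

\end{document}
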